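\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newenvironment{Proof}[1][Proof.]{\par\noindent\textbf{#1}}{\nobreak\leavevmode\hfill$\Box$\par\bigskip}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newcommand{\Disj}{\mathsf{Disj}}
\newcommand{\PAppMP}{\mathsf{PAppMP}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{On Quantum Proofs of Disjointness and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Klauck's theorem that the
QMA-communication complexity of Disjointness is $\Omega(n^{1/3})$. The proof
lets each coordinate intersect with probability $t$, allows $t$ to be a complex
number, and applies the maximum modulus principle once. It uses no error
reduction for quantum proofs, no lower bound on approximate degree, no duality,
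and neither Razborov's lemma nor the pattern matrix method. It allows shared
entanglement, and it gives the tradeoff $(a+1)(c+1)^2=\Omega(n)$ between proof
length $a$ and communication $c$. As a further application of the same lemmas we
recover Klauck's separation of AM- from PP- and QMA-communication.
\end{abstract}

\section{Introduction}

Arthur Merlin games entered communication complexity in 1986 with the work of
Babai, Frankl and Simon \cite{BFS86}. In the noninteractive game Merlin, who
knows both inputs but may lie, sends a proof, and Alice and Bob then communicate
in order to check it. Raz and Shpilka \cite{RS04} studied the version in which
proof and communication are quantum, and asked for lower bounds. Klauck
\cite{Kla11} answered this in 2011 by showing that the Disjointness problem
$\Disj$ has QMA-communication complexity $\Omega(n^{1/3})$. So co-NP is not
contained in QMA in communication complexity, and by the work of Aaronson and
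Wigderson \cite{AW09} the corresponding inclusion for Turing machines has no
algebrizing proof.

Klauck gives two proofs, and each rests on three substantial theorems. The first
is the witness-preserving error reduction of Marriott and Watrous \cite{MW05}.
The second passes from protocols to polynomials of low degree. Here one uses
either Razborov's lemma \cite{Raz03}, which is proved with Hahn polynomials, or
linear programming duality together with Sherstov's pattern matrix method
\cite{She11}. The third is the degree bound of Buhrman et al.~\cite{BCWZ99} for
approximating OR with very small error, which relies on an inequality of
Coppersmith and Rivlin.

The third ingredient has since been simplified by Sherstov and Thaler
\cite{ST19}, who obtain it by tensoring dual polynomials for the constant error
bound of Nisan and Szegedy. Inserting their argument into Klauck's second proof
gives the simplest earlier route we know. The recent communication bounds of Bun,
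Juvekar and King \cite{BJK26} are also based on error reduction, dual polynomials
and pattern matrices.

Our main contribution is a proof that needs none of the three theorems. A power
of the protocol's acceptance operator gives a matrix that is large on disjoint
pairs and small on the others. We average this matrix over inputs in which each
coordinate intersects with probability $t$. The average $F(t)$ is large at $t=0$,
and small on a real interval that starts just to the right of $0$. The
eigenvalues of a $3\times3$ matrix show that the cost of the protocol bounds $F$
on a complex disc of constant radius. The maximum principle then forces the cost
to be large. The degree of $F$ is never used. The whole proof is in Section 3.

Several of the ideas have earlier sources. Traces of powers of the acceptance
operator come from the proof of $\mathrm{QMA}\subseteq\mathrm{PP}$ by Kitaev and
Watrous, see Vyalyi \cite{Vya03}. Expanding a quantum protocol into tensor
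products is due to Yao \cite{Yao93} and Kremer \cite{Kre95}, and measuring the
result in the norm $\gamma_2$ is due to Linial and Shraibman \cite{LS09}. The
closest relative of our argument is Razborov's \cite{Raz03}, which averages over
pairs with a fixed intersection size and analyzes the spectrum of the averaging
matrices. Averaging over independent coordinates instead is familiar from query
complexity, see e.g.~Nirkhe \cite{Nir26}. Our Lemma \ref{lem:max} is an explicit
case of the classical two-constants theorem, and estimates of this type are used
for extremal problems on polynomials \cite{BEK99} and in population recovery
\cite{MS13,DOS17,PSW17}. Complex noise parameters have also been applied to
randomized protocols, in work on Gap Hamming that we know through its description
in \cite{Sym26}. We have not found these ideas combined into a lower bound for
Disjointness before.

Section 4 is not needed for the main theorem. There we show that the same lemmas
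also give the other main result of \cite{Kla11}, a problem with AM-complexity
$O(\log N)$, PP-complexity $\Omega(N^{1/3})$ and QMA-complexity
$\Omega(N^{1/6})$.

\section{Definitions and Preliminaries}

\subsection{Protocols with Quantum Proofs}

\begin{Def}
In a QMA-protocol for a (partial) Boolean function $f$, Alice holds $x$ and
receives a state on $a$ qubits, the {\em proof}, and Bob holds $y$. They exchange
$c$ qubits, and then one of them accepts or rejects. If $f(x,y)=1$, some proof
must be accepted with probability at least $2/3$. If $f(x,y)=0$, every proof must
be accepted with probability at most $1/3$. The minimum of $a+c$ over all such
protocols is $QMA(f)$.
\end{Def}

We allow Alice and Bob to share entanglement, which only makes the lower bounds
stronger. As usual we take protocols in purified form. All registers other than
the proof start in a pure state $\psi$ that does not depend on the inputs, the
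players apply local unitaries and send qubits, and there is a single projective
measurement at the end.

\subsection{A Matrix Norm}

\begin{Def}
For a matrix $P$, let $\gamma_2(P)$ be the infimum of
$\max_x\|u_x\|\cdot\max_y\|v_y\|$ over all families of complex vectors with
$P(x,y)=\langle u_x,v_y\rangle$ for all $x,y$.
\end{Def}

This is a norm. For the triangle inequality, scale each of two factorizations so
that its two maxima agree, and concatenate the vectors. Clearly
$|P(x,y)|\le\gamma_2(P)$, and passing to a submatrix does not increase
$\gamma_2$. For a matrix $\mu$ of the same shape as $P$ we write
$\mu(P)=\sum_{x,y}\mu(x,y)P(x,y)$. A {\em contraction} is a linear map of operator
norm at most 1, and $J$ denotes an all-ones matrix.

\section{The QMA Lower Bound for Disjointness}

\begin{Def}
For $x,y\subseteq\{1,\ldots,n\}$ we let $\Disj(x,y)=1$ if $x\cap y=\emptyset$,
and $\Disj(x,y)=0$ otherwise.
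\end{Def}

Without Merlin the quantum communication complexity of $\Disj$ is
$\Theta(\sqrt n)$ \cite{Raz03,AA05}. Other proofs of that lower bound appear in
\cite{She11,BBGK18,YZ26}. With a classical proof and classical communication the
complexity lies between $\Omega(\sqrt n)$ \cite{Kla03} and $O(\sqrt n\log n)$
\cite{AW09}. We prove Theorem 1 of \cite{Kla11}, together with the tradeoff that
appears in its proof. The case $a=0$ is Razborov's bound.

\begin{Thm}\label{thm:disj}
Every QMA-protocol for $\Disj$ with proof length $a$ and communication $c$
satisfies \[(a+1)(c+1)^2\ge\lfloor n/3\rfloor/1024.\] In particular
$QMA(\Disj)=\Omega(n^{1/3})$.
\end{Thm}

We first turn the protocol into a matrix.

\begin{Lem}\label{lem:matrix}
Suppose $f$ has a QMA-protocol with proof length $a$ and communication $c$. For
every integer $k\ge1$ there is a matrix $P$ with entries in $[0,3^k]$ such that
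\begin{enumerate}
\item $P\ge2^{k-a}$ on the 1-inputs of $f$, and $P\le1$ on the 0-inputs;
\item $\gamma_2(P)\le 4^{(c+1)k}$.
\end{enumerate}
\end{Lem}

\begin{Proof}
Let $V$ be the operator that runs the protocol on $x,y$ and then projects onto
acceptance. A proof $\rho$ is accepted with probability $\Tr(Q\rho)$, where
$Q=\langle\psi|V^*V|\psi\rangle$ acts on the $2^a$-dimensional proof space. The
eigenvalues of $Q$ lie in $[0,1]$. The largest is at least $2/3$ on 1-inputs and
at most $1/3$ on 0-inputs. Hence
\[P(x,y)=3^k\,2^{-a}\,\Tr(Q^k)\]
lies in $[0,3^k]$ and satisfies item 1.

Call an operator {\em simple} if it is $A(x)\otimes B(y)$ for contractions $A(x)$
on Alice's side and $B(y)$ on Bob's. Products and adjoints of simple operators
are simple. Sending a qubit is the map $\sum_{b=0}^1\langle b|\otimes|b\rangle$,
a sum of two simple operators, and every other step is simple. So $V^*V$ is a sum
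of $4^c$ simple operators.

Take $k$ copies of $\psi$, and let $E_j$ be $V^*V$ acting on the proof register
and the $j$-th copy. Since no other $E_i$ acts on that copy,
\[2^{-a}\Tr(Q^k)=2^{-a}\sum_{z\in\{0,1\}^a}\langle\phi_z|E_1\cdots E_k|\phi_z\rangle,
\qquad\text{where }|\phi_z\rangle=|z\rangle|\psi\rangle^{\otimes k}.\]
The product $E_1\cdots E_k$ is a sum of $4^{ck}$ simple operators. Each of them
contributes the inner product of $(A(x)^*\otimes I)\phi_z$ and
$(I\otimes B(y))\phi_z$, and this is a matrix with $\gamma_2\le1$. Therefore
$\gamma_2(P)\le3^k4^{ck}$.
\end{Proof}

Next we choose the inputs. Let $m=\lfloor n/3\rfloor$, form $m$ disjoint triples
in the universe, and consider only sets that consist of one element from each
triple. These sets are strings $x,y\in\{1,2,3\}^m$, and they intersect if and
only if $x_i=y_i$ for some $i$. For a complex number $t$ define
\[T_t=\begin{pmatrix}t&\frac{1-t}2&\frac{1-t}2\\[2pt]
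\frac{1-t}2&t&\frac{1-t}2\\[2pt]
\frac{1-t}2&\frac{1-t}2&t\end{pmatrix},\qquad \mu_t=3^{-m}\,T_t^{\otimes m}.\]
For $t\in[0,1]$ this is a probability distribution, under which $x_i=y_i$ holds
with probability $t$, independently for each $i$. So the sets are disjoint with
probability $(1-t)^m\le e^{-tm}$.

\begin{Lem}\label{lem:disc}
For every matrix $P$ and every complex $t$ with $|t|\le1/3$ we have
$|\mu_t(P)|\le\gamma_2(P)$.
\end{Lem}

\begin{Proof}
We have $T_t=\frac J3+\frac{3t-1}2\left(I-\frac J3\right)$. Here $J/3$ is an
orthogonal projection and $|3t-1|\le2$, so $T_t$ is a contraction. Given a
factorization $P(x,y)=\langle u_x,v_y\rangle$, stack the $3^m$ vectors $u_x$ into
one vector $u$, and the $v_y$ into $v$. Then
\[|\mu_t(P)|=3^{-m}\left|\langle u,(T_t^{\otimes m}\otimes I)v\rangle\right|
\le3^{-m}\|u\|\,\|v\|\le\max_x\|u_x\|\cdot\max_y\|v_y\|.\]
\end{Proof}

The last lemma says that a function that is bounded on a disc cannot drop too
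quickly.

\begin{Lem}\label{lem:max}
Let $\epsilon>0$, $M\ge1$ and $0<\delta\le1/12$. Let $F$ be a polynomial with
$|F(t)|\le\epsilon M$ for complex $|t|\le1/3$, and $|F(t)|\le\epsilon$ for real
$t\in[\delta,1/3]$. Then $|F(0)|\le\epsilon M^{4\sqrt\delta}$.
\end{Lem}

\begin{Proof}
Consider the entire function
\[G(w)=F(\delta-w^2)\cdot M^{4(w^2-w)}\]
on the half disc $|w|\le1/2$, $\re w\ge0$. There $|\delta-w^2|\le1/3$. Writing
$r=\re w\in[0,1/2]$, we also have $\re(w^2-w)=2r^2-r-|w|^2\le-|w|^2$.

On the arc $|w|=1/2$ the two factors of $G$ thus have modulus at most
$\epsilon M$ and $1/M$. On the diameter $w$ is imaginary, so
$\delta-w^2\in[\delta,1/3]$, and they have modulus at most $\epsilon$ and $1$. By
the maximum modulus principle $|G|\le\epsilon$ on the whole half disc. At
$w=\sqrt\delta$ this reads $|F(0)|\le\epsilon M^{4\sqrt\delta-4\delta}$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{thm:disj}.]
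We may assume $m\ge1$. Set $k=2(a+1)$ and $\delta=2k/m$. If $\delta>1/12$, then
$a+1>m/48$ and we are done. Otherwise take $P$ from Lemma \ref{lem:matrix},
restrict it to our inputs, and let $F(t)=\mu_t(P)$. This polynomial has the
following properties.
\begin{enumerate}
\item $F(0)\ge2^{k-a}$, because $\mu_0$ is supported on disjoint pairs.
\item $0\le F(t)\le1+3^ke^{-tm}\le1+(3/e^2)^k\le2$ for real $t\in[\delta,1/3]$.
\item $|F(t)|\le4^{(c+1)k}$ for complex $|t|\le1/3$, by Lemma \ref{lem:disc}.
\end{enumerate}
We apply Lemma \ref{lem:max} with $\epsilon=2$ and $M=4^{(c+1)k}$, and take
logarithms to base 2:
\[k/2=k-a-1\le8(c+1)k\sqrt\delta.\]
Hence $1\le256(c+1)^2\delta=1024(a+1)(c+1)^2/m$. The bound on $QMA(\Disj)$
follows because $(a+c+1)^3\ge(a+1)(c+1)^2$.
\end{Proof}

\section{A Further Application: AM vs.~PP and QMA}

\subsection{The Problem}

In an AM-protocol the public coins are tossed before Merlin sends his classical
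proof, and the verification is deterministic. Proof length and communication are
both charged. A PP-protocol is a classical private coin protocol that is correct
with probability at least $1/2+g$ for some $g>0$. With communication $c$ its cost
is $c-\log g$. The following problem is Klauck's \cite{Kla11} communication
version of a function of Vereshchagin \cite{Ver92}.

\begin{Def}
In the problem $\PAppMP$ there is an $n\times4n^2$ array with $N=4n^3$ cells. For
each cell Alice holds two bits, and Bob holds a pointer to one of them and a mask
bit. The value of the cell is the XOR of the selected bit and the mask bit. The
output is 1 if every row contains a cell of value 1, it is 0 if at least $n/2$
rows contain none, and it is undefined otherwise.
\end{Def}

\begin{Thm}\label{thm:sep}
\begin{enumerate}
\item $AM(\PAppMP)=O(\log N)$.
\item $PP(\PAppMP)=\Omega(N^{1/3})$.
\item $QMA(\PAppMP)=\Omega(N^{1/6})$.
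\end{enumerate}
\end{Thm}

\subsection{Two Distributions on a Row}

The plan, which goes back to \cite{Ver92}, is to find two distributions on a
single row that are hard to tell apart, and to take their products. We obtain
them from Lemmas \ref{lem:disc} and \ref{lem:max} and the minimax theorem.

\begin{Lem}\label{lem:pair}
Let $m\ge36$ and $\eta=3\cdot(2/3)^{\sqrt{m/48}}$. There are distributions
$\alpha,\beta$ on pairs $x,y\in\{1,2,3\}^m$ such that the pair is disjoint with
probability $0$ under $\alpha$ and $3/4$ under $\beta$, and
$|\beta(P)-\alpha(P)|\le\eta\,\gamma_2(P)$ for all real matrices $P$.
\end{Lem}

\begin{Proof}
We take $\beta=\frac34\mu_0+\frac14\alpha'$, where $\alpha$ and $\alpha'$ range
over the distributions on intersecting pairs. The real matrices with
$\gamma_2(P)\le1$ form a compact convex set that is closed under negation. By the
minimax theorem it suffices to find, for each such $P$, a choice of
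$\alpha,\alpha'$ with $\beta(P)-\alpha(P)\le\eta$.

Let $s+h$ and $s-h$ be the largest and the smallest entry of $P$ on intersecting
pairs. Concentrate $\alpha$ on the former and $\alpha'$ on the latter. Let
$F(t)=\mu_t(P-sJ)$ and $K=F(0)$. Then $\beta(P)-\alpha(P)=(3K-5h)/4$. So we may
assume $0\le h<3K/5$, and it is enough to show $K\le\eta$.

Since $|s|\le1$, Lemma \ref{lem:disc} gives $|F(t)|\le2$ for complex $|t|\le1/3$,
and in particular $K\le2$. On disjoint pairs $\mu_t$ equals $(1-t)^m\mu_0$, so for
real $t\in[3/m,1/3]$ we have $|F(t)|\le e^{-3}K+h\le2K/3$. Lemma \ref{lem:max}
with $\epsilon=2K/3$, $M=3/K$ and $\delta=3/m$ now gives
$3/2\le(3/K)^{\sqrt{48/m}}$, that is, $K\le\eta$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{thm:sep}.]
Item 1 is the protocol of \cite{Kla11}. The coins pick two random rows, Merlin
names a cell of value 1 in each, and Alice and Bob evaluate these cells. The
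1-inputs are always accepted, and the 0-inputs with probability at most $1/4$.

For the lower bounds we fix all mask bits and the second of Alice's bits in each
cell to 0. A cell now has value 1 exactly when Alice's first bit is 1 and Bob
points to it. So each row is an instance of $\Disj$ on $4n^2$ elements, and it
contains a 1 exactly when the two sets intersect. We apply Lemma \ref{lem:pair}
with $m=\lfloor4n^2/3\rfloor$, for which $\eta=2^{-\Omega(n)}$.

The product distribution $\alpha^n$ is supported on 1-inputs. By Hoeffding's
inequality $\beta^n$ yields a 0-input with probability at least $1-e^{-n/8}$.
Replace $\alpha$ by $\beta$ one row at a time. Fixing the inputs in all other
rows leaves a submatrix, so $|\alpha^n(P)-\beta^n(P)|\le n\eta\,\gamma_2(P)$ for
every real $P$. Suppose now that $P$ is nonnegative, and that its entries on
1-inputs exceed its entries on 0-inputs by at least $\Delta$. As all entries are
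at most $\gamma_2(P)$, we get
\begin{equation}\label{eq:gap}
\Delta\le(n\eta+e^{-n/8})\,\gamma_2(P)\le2^{-\Omega(n)}\gamma_2(P).
\end{equation}

For item 2 let $P$ be the matrix of acceptance probabilities of a PP-protocol, so
that $\Delta=2g$. Once the coins are fixed, the accepted inputs form a disjoint
union of at most $2^c$ rectangles, each of which has $\gamma_2\le1$. Thus
$\gamma_2(P)\le2^c$, and (\ref{eq:gap}) gives
$c-\log g=\Omega(n)=\Omega(N^{1/3})$.

For item 3 take $P$ from Lemma \ref{lem:matrix} with $k=a+1$, so that $\Delta=1$.
Then (\ref{eq:gap}) gives $(a+1)(c+1)=\Omega(n)$, and hence
$a+c=\Omega(N^{1/6})$.
\end{Proof}

\end{document}
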